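# Counting the Misses: A Short Proof of the My Fair Bandit Regret Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $N$ players who cannot exchange messages share $M$ arms for $T$ turns, and that players who choose the same arm earn nothing. Bistritz, Baharav, Leshem and Bambos showed that their My Fair Bandit algorithm learns a max-min fair allocation with regret $O((M+\log\log T)\log T)$. We give a short, self-contained proof of their theorem, for the same algorithm and with the same explicit bound. If the estimates are roughly correct, the players can exploit a wrong allocation only after overlooking an available matching in half the epochs of a long cycle. A union bound shows that the probability of this decays faster than any exponential. The proof also covers tied expected rewards and phase lengths that grow arbitrarily slowly.

## 1. Introduction

Multi-player bandits model agents who must learn the quality of shared resources while competing for them, as radios do with channels. When the agents value the resources differently, the allocation with the largest total reward may leave one of them with almost nothing. Max-min fairness instead asks for the allocation that is best for the worst-off agent.

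Bistritz et al. (2020) gave the first near-logarithmic regret bound for this objective, and extended their work to quality of service targets in Bistritz et al. (2021). Later guarantees concern other algorithms. Shi et al. (2021) treat a family of objectives that includes max-min fairness by transmitting estimates through collisions. Leshem (2023) obtains polynomial dependence on $N$ by ordering the players and running a distributed auction inside a bisection search. We return to the original algorithm. Its original analysis is the simplest we know of, and our comparisons refer to the 2020 paper.

The algorithm raises a common threshold whenever the players find a matching that meets it. The original analysis counts these *successes*. This is delicate, because a success is likely only while the estimates are good and the threshold is low, and every success raises the threshold. That proof therefore conditions on good exploration, proves a Hoeffding bound for truncated Bernoulli sums, and tracks constants until it reaches a rate $e^{-3k/10}$ that narrowly beats the growth $(4/3)^k$ of the epochs. It also proves that the confidence intervals cover the true means, by conditioning on the sample counts.

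Two observations make these steps unnecessary. First, we count *misses*, which are epochs where a matching was available but was not found. A miss is unlikely after every history, since it is impossible when no matching is available. Hence the bounds for different epochs multiply, and a union bound suffices. Second, the confidence intervals need not cover anything. Their width is just a perturbation that tends to zero. Both error probabilities then decay faster than any exponential, so there are no rates to compare.

The algorithm, and the plan of examining one cycle between resets, are due to Bistritz et al. (2020). Our Lemma 2 steers the players toward a fixed matching, as in their Lemma 2 and, earlier, in Duffy et al. (2013). Leshem (2023) also combines superlinear cumulative exploration with the gap between the two best allocation values. Deriving a tail bound from bounds on intersections is standard; see, e.g., Impagliazzo & Kabanets (2010). The only result we use without proof is Hoeffding's inequality.

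### 1.1. Outline

Section 2 sets up the model, and Section 3 recalls the algorithm and states the theorem. Section 4 shows that the estimates are accurate. Section 5 counts the misses and bounds the probability of exploiting a wrong allocation. Section 6 concludes, and Section 7 adds up the regret.

## 2. Problem Formulation

There are $N$ players and $M\ge N$ arms, and the horizon $T$ is unknown to the players. In turn $t$, player $n$ chooses an arm $a_n(t)$ and observes only her own utility
$$\upsilon_n(\boldsymbol a(t))=r_{n,a_n(t)}(t)\,\eta_{a_n(t)}(\boldsymbol a(t)).$$
Here $\eta_i(\boldsymbol a)$ is $0$ if several players choose arm $i$ in the profile $\boldsymbol a$, and is $1$ otherwise. The rewards are i.i.d. over the turns and independent of the players' randomization. Each $r_{n,i}(t)$ has a continuous distribution on $[0,1]$ with mean $\mu_{n,i}$. Thus $\mu_{n,i}>0$, and almost surely a player receives zero exactly when she collides. Logarithms without a base are natural.

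A *matching* is a profile without collisions. The *value* of a profile is $\operatorname{val}(\boldsymbol a)=\min_n\mu_{n,a_n}\eta_{a_n}(\boldsymbol a)$. The largest value is denoted by $\gamma^*\in(0,1]$, and profiles that attain it are *optimal*. Every optimal profile is a matching.

**Definition 1.** The total expected regret is
$$R(T)=\sum_{t=1}^T\Big(\gamma^*-\min_n\mathbb E\{\upsilon_n(\boldsymbol a(t))\}\Big).$$

Since there are finitely many profiles, we can fix $\delta\in(0,\gamma^*/3]$ such that
$$\operatorname{val}(\boldsymbol a)>\gamma^*-3\delta\quad\Longrightarrow\quad \boldsymbol a\text{ is optimal}.\tag{1}$$
This number is used only in the analysis.

## 3. My Fair Bandit Algorithm

Algorithm 1 restates the algorithm of Bistritz et al. (2020). We write $f_1(k)$ and $f_2(k)$ for the lengths of the $k$-th exploration and matching phases. The original choice is $f_j(k)=\lceil c_j\log(k+1)\rceil$.

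> **Algorithm 1** (My Fair Bandit, as run by player $n$)
>
> Epoch $1$ is a *reset*, and a reset at epoch $k$ is followed by the next one at epoch $k+\lceil k/3\rceil$. At a reset $k$, the threshold becomes $\gamma_k=0$ and the step becomes $\varepsilon=1/(1+\log k)$. Each epoch $k=1,2,\dots$ has four phases.
>
> 1. **Exploration Phase** ($f_1(k)$ turns). Choose arms independently and uniformly. Let $V_{n,i}$ and $s_{n,i}$ be the number and the total reward of your collision-free plays of arm $i$ in all exploration phases so far. Form the *indices* and the *list*
> $$u^k_{n,i}=\frac{s_{n,i}}{V_{n,i}}+\sqrt{\frac{M}{\log V_{n,i}}},\qquad \mathcal E^k_n=\{i: u^k_{n,i}\ge\gamma_k\}.$$
> 2. **Matching Phase** ($f_2(k)$ turns). Start from a uniform arm of your list. Redraw uniformly from the list after a collision, and otherwise stay. Let $\tilde a_{k,n}$ be the last arm you played.
> 3. **Consensus Phase** ($M$ turns). If that last play collided or your list is empty, *sweep* through the arms $1,\dots,M$. Otherwise stay on $\tilde a_{k,n}$. Set $S_k=1$ if your list is nonempty and you had no collision in these $M$ turns, and $S_k=0$ otherwise. Unless $k+1$ is a reset, set $\gamma_{k+1}=\gamma_k+\varepsilon S_k$.
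> 4. **Exploitation Phase** ($\lceil c_3(4/3)^k\rceil$ turns). Play $\tilde a_{k^*,n}$, where $k^*$ is the latest maximizer of $\gamma_\ell S_\ell$ over the window $W_k=\{\lceil k/2\rceil,\dots,k\}$.

The original pseudocode leaves two degenerate cases unspecified. If $V_{n,i}\le1$ we take the index to be $+\infty$, though any value would do. If a list is empty, its owner plays arbitrary arms in the matching phase and then signals failure as above. This agrees with the original analysis, where a success certifies that every player holds an arm from her list.

**Definition 2.** A matching $\boldsymbol a$ is *admissible* in epoch $k$ if $a_n\in\mathcal E_n^k$ for all $n$. Epoch $k$ is a *success* if $\tilde{\boldsymbol a}_k$ is an admissible matching.

In a success nobody sweeps, so everyone sets $S_k=1$. Otherwise somebody sweeps. She collides with every other player, whether that player stays or sweeps, and if there is no other player then her list is empty. So everyone sets $S_k=0$. Hence $S_k$ is the indicator of a success, and all players agree on $\gamma_k$ and $k^*$.

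**Theorem 1 (Main Theorem; Bistritz et al., 2020).** *Let all players follow Algorithm 1, and let $c_1,c_2,c_3\ge4$.*

*(i) If $f_j(k)=\lceil c_j\log(k+1)\rceil$ for $j=1,2$, then there is a constant $C_0$, independent of $T$, such that*
$$R(T)\le C_0+\Big(M+2(c_1+c_2)\log\log_{4/3}\frac{T}{c_3}\Big)\log_{4/3}\frac{T}{c_3}\tag{2}$$
*whenever the right side is defined, that is, for all $T>c_3$.*

*(ii) Let $g$ be any nondecreasing function that tends to infinity. If $f_j(k)=\max\{1,\lceil c_jg(k)\rceil\}$ for $j=1,2$, then the same statement holds with $g(T)$ in place of $\log\log_{4/3}(T/c_3)$.*

The proof is completed in Section 7. Until then we assume only that $f_1(k),f_2(k)\to\infty$, so both parts are treated at once. As in the original theorem, $C_0$ depends on the problem instance and on the parameters of the algorithm. The same holds for the meaning of "large $k$" below.

The original analysis uses the gap $\min_n\min_{i\ne j}|\mu_{n,i}-\mu_{n,j}|$, which vanishes when a player has two equally good arms. The number $\delta$ in (1) is always positive, so ties need no special treatment.

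## 4. Exploration Phase

Call epoch $k$ *accurate* if $|u^k_{n,i}-\mu_{n,i}|<\delta$ for all $n$ and $i$. Call a sequence *negligible* if it is $O(\rho^k)$ for every $\rho\in(0,1)$. We use the inequality of Hoeffding (1963): if $X$ is a sum of $L$ independent random variables with values in $[0,1]$, then $\mathbb P(|X-\mathbb EX|>\xi L)\le2e^{-2\xi^2L}$ for all $\xi>0$.

**Lemma 1 (Exploration Error Probability).** *The probability that epoch $k$ is inaccurate is negligible.*

*Proof.* Let $L=f_1(1)+\dots+f_1(k)$, and note that $L/k\to\infty$. In each exploration turn, player $n$ is alone on arm $i$ with probability $p=\frac1M(1-\frac1M)^{N-1}>0$ (where $0^0=1$). Thus $V_{n,i}$ and $s_{n,i}$ are each a sum of $L$ independent variables in $[0,1]$, and their expectations are $pL$ and $p\mu_{n,i}L$.

Put $\xi=p\delta/8$. Except with the negligible probability $4NMe^{-2\xi^2L}$, all these sums are within $\xi L$ of their expectations. In that case $V_{n,i}\ge pL/2$ and $|s_{n,i}-\mu_{n,i}V_{n,i}|\le2\xi L$. For large $k$ this gives
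$$|u^k_{n,i}-\mu_{n,i}|\le\frac{2\xi L}{pL/2}+\sqrt{\frac{M}{\log(pL/2)}}=\frac\delta2+o(1)<\delta.\qquad\square$$

## 5. Matching Phase

We first bound the probability of misses, without any reference to accuracy or to the threshold. We then show, deterministically, that an exploitation error requires an inaccurate epoch or many misses.

**Definition 3.** An epoch is a *miss* if it has an admissible matching but is not a success.

**Lemma 2 (Miss Probability).** *There are numbers $q_\ell\to0$ such that, for every fixed finite set $I$ of epochs,*
$$\mathbb P(\text{every epoch in }I\text{ is a miss})\le\prod_{\ell\in I}q_\ell.$$

*Proof.* Condition on the entire history before the $\ell$-th matching phase, which determines the lists. If there is no admissible matching, a miss is impossible. Otherwise fix an admissible matching $\boldsymbol b$. Call a transition between consecutive turns *guided* if every colliding player $n$ draws $b_n$. Given the past, each transition is guided with probability at least $M^{-N}$.

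A guided transition moves no player off her arm in $\boldsymbol b$. If there is a collision, it moves at least one more player onto her arm in $\boldsymbol b$, because two colliding players cannot both be there already. So $N$ consecutive guided transitions reach a matching, after which nobody moves and the epoch is a success. Splitting the phase into blocks of $N$ transitions bounds the conditional probability of a miss by
$$q_\ell=\big(1-M^{-N^2}\big)^{\lfloor(f_2(\ell)-1)/N\rfloor}\longrightarrow0.$$
The history determines which earlier epochs were misses, so these bounds multiply. $\square$

**Lemma 3 (Exploitation Error Probability).** *Let $E_k$ be the event that the profile played in the $k$-th exploitation phase is not optimal. Then $\mathbb P(E_k)$ is negligible.*

*Proof.* Let $k\ge12$, and let $k_1<k_2\le k$ be the last two resets up to epoch $k$. The schedule gives $k<\frac43k_2$ and $k_2<\frac43k_1+1$, so $k_1>\frac9{16}k-\frac34\ge\frac k2$. Hence the nonrandom cycle $B=\{k_1,\dots,k_2-1\}$ lies in $W_k$. It has $m=\lceil k_1/3\rceil\ge k/6$ epochs and uses the step $\varepsilon=1/(1+\log k_1)$. For large $k$ we have $2/m\le\varepsilon\le\delta$.

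Suppose that $E_k$ occurs and that all epochs in $W_k$ are accurate. We show that at least half of the epochs in $B$ are misses.

Every success in $W_k$ has a threshold below $\gamma^*-2\delta$. Otherwise $\gamma_{k^*}S_{k^*}\ge\gamma^*-2\delta>0$, so $\tilde{\boldsymbol a}_{k^*}$ is a matching whose indices in epoch $k^*$ are all at least $\gamma^*-2\delta$. By accuracy and (1) it is optimal, contrary to $E_k$.

Let $J$ be the number of successes in $B$. The last of them, if there is one, has threshold $(J-1)\varepsilon$. Therefore, also when $J=0$,
$$J\varepsilon<\gamma^*-2\delta+\varepsilon\le\gamma^*-\delta.\tag{3}$$
All thresholds in $B$ are at most $J\varepsilon$. So, by (3) and accuracy, an optimal matching is admissible throughout $B$, and every epoch of $B$ is either a success or a miss. But (3) also gives $J<1/\varepsilon\le m/2$. Hence at least half of these epochs are misses.

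Put $q=\max_{\ell\in W_k}q_\ell$, which tends to zero as $k\to\infty$. For large $k$,
$$\begin{aligned}
\mathbb P(E_k)&\underset{(a)}{\le}\sum_{\ell\in W_k}\mathbb P(\text{epoch }\ell\text{ is inaccurate})+2^mq^{m/2}\\
&\underset{(b)}{\le}\sum_{\ell\ge k/2}\mathbb P(\text{epoch }\ell\text{ is inaccurate})+(4q)^{k/12},
\end{aligned}$$
where (a) is a union bound that applies Lemma 2 to each subset of $B$ with at least $m/2$ elements, and (b) uses $4q\le1$ and $m\ge k/6$. By Lemma 1 the last sum is $O(\rho^{k/2})$ for every $\rho\in(0,1)$, so it is negligible. The remaining term is negligible because $q\to0$. $\square$

## 6. Conclusions and Future Work

The regret bound of My Fair Bandit rests on two probabilistic facts: the indices are close to the means with overwhelming probability, and the probability of a miss tends to zero uniformly over histories. Since the exploitation error is negligible, the ratio $4/3$ between successive exploitation phases plays no special role. The same argument works for any fixed ratio above one, and for any confidence width that tends to zero with the number of samples, including the zero width.

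We have made no attempt to keep $C_0$ small, and the estimate $M^{-N^2}$ in Lemma 2 is crude. Any better bound on the probability of a miss can be inserted directly into Lemma 3. It would be interesting to find the true dependence of $C_0$ on $N$ and $M$ for this algorithm.

## 7. Proof of Theorem 1

The rewards of turn $t$ are independent of $\boldsymbol a(t)$, so every player has expected utility at least $\gamma^*\,\mathbb P(\boldsymbol a(t)\text{ is optimal})$. Hence turn $t$ adds at most $\mathbb P(\boldsymbol a(t)\text{ is not optimal})$ to the regret. If turn $T$ falls in epoch $K$, then
$$R(T)\le\sum_{k=1}^{\infty}\Big\lceil c_3\Big(\frac43\Big)^k\Big\rceil\,\mathbb P(E_k)+\sum_{k=1}^K\big(M+f_1(k)+f_2(k)\big).\tag{4}$$
By Lemma 3, the first sum is a finite constant $C$ that does not depend on $T$.

Write $\lambda=\log_{4/3}(T/c_3)$. For $K\ge3$, the exploitation phases of epochs $K-1$ and $K-2$ alone give
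$$T\ge c_3\Big(\frac34+\frac9{16}\Big)\Big(\frac43\Big)^K\ge c_3\Big(\frac43\Big)^K,$$
so $K\le\lambda$. Now let $T$ be large and let $k\le K$.

In case (i), $f_j(k)\le c_j\log(\lambda+1)+1\le2c_j\log\lambda$, and (4) yields
$$R(T)\le C+\big(M+2(c_1+c_2)\log\lambda\big)\lambda.$$

In case (ii), $k\le T$ gives $f_j(k)\le c_jg(T)+1\le2c_jg(T)$, and (4) yields the same bound with $g(T)$ in place of $\log\lambda$.

In both cases, enlarging $C$ to a constant $C_0$ covers the finitely many remaining horizons $T>c_3$. $\square$
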